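\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Short proofs of barycenter contraction and\\ a law of large numbers in Gromov hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of Ohta's three theorems on barycenters in geodesic
$\delta$-hyperbolic spaces: the Wasserstein contraction, the deterministic approximation,
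and the law of large numbers.
They are deduced from two elementary inequalities for squared distances,
each of which uses the definition of hyperbolicity once.
The hypotheses are unchanged and the bounds improve.
In particular, the error in the contraction drops from order $\delta^{1/4}$
to the optimal order $\delta^{1/2}$.
\end{abstract}

\section{Introduction}

This article revisits Ohta's work \cite{Oh} on barycenters, that is, minimizers of
$x \mapsto \int_X d^2(x,z)\,\mu(dz)$ for a probability measure $\mu$ on a metric space $(X,d)$.
In a complete $\CAT(0)$-space the barycenter is unique,
is $1$-Lipschitz in $\mu$ for the Wasserstein distance $W_1$,
and can be approximated by moving repeatedly toward random samples of $\mu$ (Sturm \cite{St})
or cyclically toward its atoms (Lim--P\'alfia \cite{LP}).
Ohta extended the last three facts, with error terms, to geodesic $\delta$-hyperbolic spaces
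\cite[Theorems~4.5, 5.2, 6.1]{Oh}.
We know of no other proofs of these theorems, and our purpose is to simplify all three.

Let $\cB(\mu,\ve)$ be the set of minimizers up to an error $\ve$.
The longest argument in \cite{Oh} is the one bounding $d(x,y)$
for $x \in \cB(\mu,\ve_1)$ and $y \in \cB(\nu,\ve_2)$.
It derives a rough Busemann convexity from the tripod lemma,
passes to the product $X \times X \times \R$,
computes the nearest point projection to the epigraph of $d$,
and proves a rough Pythagorean inequality for this projection.
We replace these four steps by one inequality for four points of $X$ (Lemma~\ref{lm:quad}),
whose proof is a line of algebra for each alternative in Gromov's four-point condition.
The outcome is
\[ d(x,y) \le W_1(\mu,\nu) +\sqrt{24D\delta +2(\ve_1+\ve_2)}, \]
where $D$ is the diameter of $\{x,y\} \cup \supp\mu \cup \supp\nu$ (Theorem~\ref{th:W}).
For $\ve_1=\ve_2=0$ and small $\delta$, the error in \cite{Oh} has order $D^{3/4}\delta^{1/4}$,
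and the possibility of improving it is raised in \cite[Remark~6.3(b)]{Oh}.
The order $\sqrt{D\delta}$ is best possible (Example~\ref{ex:sharp}).

The law of large numbers concerns a walk $(S_k)$ that at each step covers the fraction
$2\tau/(1+2\tau)$ of the way to a new sample of $\mu$.
If the walk, $\supp\mu$ and a barycenter $p$ lie in a set of diameter $D$, we obtain
\[ \E\big[ d^2(p,S_k) \big]
 \le \frac{d^2(p,S_0)}{(1+2\tau)^k} +2D^2\tau +\Big( 4+\frac{2}{\tau} \Big) D\delta \]
for every $k$ (Theorem~\ref{th:LLN}).
The proof in \cite{Oh} combines a three-case estimate for the proximal operator \cite[Lemma~5.1]{Oh}
with a variance inequality, itself derived from a rough $\CAT(0)$-inequality.
We just take the expectation of the rough $\CAT(0)$-inequality.
The three-case estimate is not needed for the deterministic approximation either
(Theorem~\ref{th:det}).

Let us say what comes from earlier work.
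The rough $\CAT(0)$-inequality (Lemma~\ref{lm:CAT}) is \cite[Lemma~3.2]{Oh} without a term $4\delta^2$;
we reprove it by a condensed form of Ohta's argument.
Lemma~\ref{lm:quad} is modeled on Reshetnyak's quadruple inequality \cite{Re}.
Under upper curvature bounds it is known that a quadruple inequality and a variance inequality
together give contraction;
see Sch\"otz \cite[\S A.4]{Sc} and Boukhateb--Brunel--Stromme \cite[Proposition~4.8]{BBS}.
Averaging the $\CAT(0)$-inequality is Sturm's method \cite[Theorem~4.7]{St},
and the summation over a cycle in Section~\ref{sc:det} follows \cite{Oh} (see also \cite{Ba,LP}).
Our contribution is the hyperbolic quadruple inequality with its direct proof,
the observation that these classical schemes then recover and improve Ohta's bounds, and the example.
No result from the literature is used in the proofs.

After fixing notation in Section~\ref{sc:pre},
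we prove the rough $\CAT(0)$-inequality in Section~\ref{sc:bary}.
Sections~\ref{sc:W}, \ref{sc:det} and \ref{sc:LLN} contain one theorem each,
followed by a check that it implies the corresponding statement of \cite{Oh}.

\section{Preliminaries}\label{sc:pre}

We write $\wedge$ and $\vee$ for the minimum and the maximum.

\subsection{Gromov hyperbolic spaces}

The \emph{Gromov product} in a metric space $(X,d)$ is
\[ (x|y)_p :=\frac12 \big\{ d(p,x)+d(p,y)-d(x,y) \big\} \in \big[ 0,d(p,x) \big]. \]
Following \cite{Gr}, we call $X$ \emph{$\delta$-hyperbolic} ($\delta \ge 0$) when all $x,y,p,q \in X$ satisfy
\begin{equation}\label{eq:hyp}
(x|q)_p \ge (x|y)_p \wedge (y|q)_p -\delta.
\end{equation}
Written out in distances, this is the \emph{four-point condition}
\begin{equation}\label{eq:4pt}
d(x,q)+d(y,p) \le \big\{ d(x,y)+d(p,q) \big\} \vee \big\{ d(x,p)+d(y,q) \big\} +2\delta.
\end{equation}
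From now on $X$ is $\delta$-hyperbolic and \emph{geodesic}: any $x,y \in X$ are the endpoints of a
\emph{minimal geodesic}, a curve $\gamma:[0,1] \to X$ with $d(\gamma(s),\gamma(t))=|s-t|\,d(x,y)$.

\subsection{Wasserstein distance}

Let $\cP^1(X)$ consist of the Borel probability measures with finite first moment.
For $\mu,\nu \in \cP^1(X)$, the distance $W_1(\mu,\nu)$ is the infimum of $\int d(p,q)\,\pi(dp\,dq)$
over \emph{couplings} $\pi$, the measures on $X \times X$ with marginals $\mu$ and $\nu$.
As is tacit in \cite{Oh}, measures are taken to be concentrated on their supports,
which is automatic for separable $X$.

\section{Barycentric sets}\label{sc:bary}

Fix $x_0 \in X$. For $\mu \in \cP^1(X)$ and $\ve \ge 0$, put
\[ F_\mu(x) :=\int_X \big\{ d^2(x,z)-d^2(x_0,z) \big\} \,\mu(dz), \qquad
 \cB(\mu,\ve) :=\Big\{ x \,\Big|\, F_\mu(x) \le \inf_X F_\mu +\ve \Big\}. \]
The integrand grows at most linearly in $z$, so $F_\mu$ is finite,
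and a change of $x_0$ only adds a constant to it.
Ohta calls $\cB(\mu,\ve)$ a \emph{barycentric set}; the points of $\cB(\mu,0)$ are the barycenters.
Our error terms are expressed through
\[ \rho(z)=\rho_{x,y}(z) :=d(x,z) \vee d(y,z). \]

\begin{lemma}[Rough $\CAT(0)$-inequality]\label{lm:CAT}
If $\gamma$ is a minimal geodesic from $x$ to $y$, $t \in [0,1]$ and $z \in X$, then
\[ d^2\big( z,\gamma(t) \big) \le (1-t)d^2(z,x) +td^2(z,y) -(1-t)td^2(x,y) +4\delta\rho(z). \]
\end{lemma}

\begin{proof}
Put $w=\gamma(t)$, $a=d(z,x)$ and $\ell=d(x,y)$.
As $(x|y)_w=0$, \eqref{eq:hyp} shows that $(x|z)_w$ or $(y|z)_w$ is at most $\delta$.
The claim is invariant under $(x,y,t) \mapsto (y,x,1-t)$, so we may assume $(x|z)_w \le \delta$. Then
\[ d^2(z,w)-(a-t\ell)^2 =4\,(x|z)_w\,(x|w)_z \le 4\delta a. \]
It remains to note that $(a-t\ell)^2=(1-t)a^2+t(a-\ell)^2-(1-t)t\ell^2$ and $|a-\ell| \le d(z,y)$.
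\end{proof}

Let $x \in \cB(\mu,\ve)$ and $y \in X$.
Integrating the lemma in $z$ and using $F_\mu(\gamma(t)) \ge F_\mu(x)-\ve$, we get
\begin{equation}\label{eq:var}
(1-t)td^2(x,y) \le t\big\{ F_\mu(y)-F_\mu(x) \big\} +\ve +4\delta \int_X \rho \,d\mu
 \qquad (0 \le t \le 1).
\end{equation}
The variance inequality of \cite[Proposition~3.3]{Oh} corresponds to $t=1/2$.
Keeping $t$ free is what will give the coefficient $1$ in front of $W_1$.

\section{Wasserstein contraction property}\label{sc:W}

In a $\CAT(0)$-space, the next inequality holds without its last term
(see \cite{Re}, \cite[Proposition~2.4]{St}).

\begin{lemma}[Rough quadruple inequality]\label{lm:quad}
For all $x,y,p,q \in X$,
\[ d^2(x,q)+d^2(y,p)-d^2(x,p)-d^2(y,q) \le 2d(x,y)d(p,q) +4\delta\big\{ \rho(p)+\rho(q) \big\}. \]
\end{lemma}

\begin{proof}
Put $\ell=d(x,y)$, $r=d(p,q)$ and
\[ a=d(x,p), \quad a'=d(x,q), \quad b=d(y,q), \quad b'=d(y,p), \]
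so that the left-hand side is $Q=a'^2+b'^2-a^2-b^2$.
By \eqref{eq:4pt} there are two cases.

If $a'+b' \le \ell+r+2\delta$, the triangle inequalities $b \ge |a'-\ell|$ and $a \ge |b'-\ell|$ give
\[ Q \le 2\ell(a'+b'-\ell) \le 2\ell r+4\delta\ell. \]

If $a'+b' \le a+b+2\delta$, the triangle inequalities $|a'-a| \le r$ and $|a'-b|,|a-b'| \le \ell$ give
\[ Q =(a'-a)(a'-b+a-b') +(a'+b'-a-b)(b+b') \le 2\ell r+2\delta(b+b'). \]

Both $b+b'$ and $\ell$ are at most $\rho(p)+\rho(q)$, the latter because $\rho \ge \ell/2$ everywhere.
\end{proof}

\begin{theorem}[Wasserstein contraction]\label{th:W}
Let $\mu,\nu \in \cP^1(X)$, $\ve_1,\ve_2 \ge 0$, $x \in \cB(\mu,\ve_1)$ and $y \in \cB(\nu,\ve_2)$.
With $R:=\int_X \rho_{x,y}\,d\mu+\int_X \rho_{x,y}\,d\nu$, we have
\[ d(x,y) \le W_1(\mu,\nu) +\sqrt{12R\delta+2(\ve_1+\ve_2)}. \]
\end{theorem}

\begin{proof}
Write $\ell=d(x,y)$ and $W=W_1(\mu,\nu)$; we may assume $\ell>W$.
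Integrating Lemma~\ref{lm:quad} in $(p,q)$ against a coupling,
and taking the infimum over couplings, we have
\[ F_\mu(y)-F_\mu(x)+F_\nu(x)-F_\nu(y) \le 2\ell W+4\delta R. \]
Hence the sum of \eqref{eq:var} for $(\mu,x,y)$ and for $(\nu,y,x)$ yields
\[ 2t\ell\big\{ (1-t)\ell-W \big\} \le \ve_1+\ve_2+4(1+t)\delta R. \]
For $t=(\ell-W)/(2\ell) \le 1/2$, this gives $(\ell-W)^2/2 \le \ve_1+\ve_2+6\delta R$.
\end{proof}

Under the same hypotheses, \cite[Theorem~4.5]{Oh} asserts
\[ d(x,y) \le W_1(\mu,\nu) +8\delta \vee \sqrt{54D\sqrt{D+\delta}\sqrt{\delta}+3(\ve_1+\ve_2)}, \]
where $D=\diam(\{x,y\} \cup \supp\mu \cup \supp\nu)$.
This follows from Theorem~\ref{th:W}, since
$12R\delta \le 24D\delta \le 54D\sqrt{D+\delta}\sqrt{\delta}$.
Moreover, $R$ is finite even when the supports are unbounded.

The coefficient $2$ of $\ve_1+\ve_2$ cannot be lowered: take $X=\R$, $\mu=\nu$ the Dirac mass at $0$,
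$\ve_1=\ve_2$ and $x=-y=\sqrt{\ve_1}$.
The following example, which is not used later, deals with the other term.

\begin{example}[Optimality of $\sqrt{D\delta}$]\label{ex:sharp}
Let $0<h<1$ and $c=\sqrt{h}$.
In the rectangle $[-1,1] \times [-h,h]$ with the $\ell^1$-metric,
collapse the segment $\{c\} \times [-h,h]$ to a point $o$.
The quotient $X$ is a compact geodesic space with distance
\[ d(u,v)=\|u-v\|_1 \wedge \big( |u_1-c|+|v_1-c| \big). \]
Since $0 \le d(u,v)-|u_1-v_1| \le 2h$ and $\R$ is $0$-hyperbolic, \eqref{eq:4pt} holds with $\delta=2h$.
Let $\nu$ give mass $1/2$ to each of $(\pm 1,0)$; then $y=(0,0)$ is a barycenter of $\nu$.
Let $\mu$ give mass $1/2$ to $(1,0)$ and $1/4$ to each of $(-1,\pm h)$, so that $W_1(\mu,\nu) \le h/2$.

If $u_1 \le c-h$, then $d(u,(-1,\pm h))=1+u_1+h \mp u_2$ and $d(u,(1,0)) \ge 1-u_1$.
The Cauchy--Schwarz inequality then shows
\[ \int_X d^2(u,z)\,\mu(dz) \ge \Big( 1+\frac h2 \Big)^2 >1+h =\int_X d^2(o,z)\,\mu(dz). \]
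Thus a barycenter $x$ of $\mu$, which exists by compactness, has $x_1>c-h$, and
\[ d(x,y)-W_1(\mu,\nu) \ge \sqrt{h}-\frac{3h}{2}, \qquad\text{while}\qquad \sqrt{D\delta} \le \sqrt{8h}. \]
Letting $h \to 0$ shows that the order $\sqrt{D\delta}$ is attained.
After multiplying $d$ by $1/h$, we have $\delta=2$ and $d(x,y)-W_1(\mu,\nu) \to \infty$,
so the error admits no bound in terms of $\delta$ alone.
\end{example}

\section{Deterministic approximations of barycenters}\label{sc:det}

Fix $\tau>0$ and put $\lambda:=2\tau/(1+2\tau)$.
The \emph{proximal operator} of $d^2(z,\cdot)$ assigns to $x$ the set $\sJ^z_\tau(x)$
of minimizers of $y \mapsto d^2(z,y)+d^2(x,y)/(2\tau)$.
This function is $1-\lambda$ times
\[ \frac{d^2(z,y)}{1-\lambda}+\frac{d^2(x,y)}{\lambda} \ge \big\{ d(z,y)+d(x,y) \big\}^2 \ge d^2(x,z). \]
By the cases of equality, $\sJ^z_\tau(x)$ consists of the points $\gamma(\lambda)$
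on minimal geodesics $\gamma$ from $x$ to $z$.

In this section and the next, $\Omega \subset X$ is a bounded set and
\[ D:=\diam\Omega, \qquad \eta:=\frac{4D\delta}{\lambda}=\Big( 4+\frac{2}{\tau} \Big) D\delta. \]
For $p,x,z \in \Omega$ and $y \in \sJ^z_\tau(x)$, Lemma~\ref{lm:CAT} gives
\[ d^2(p,y) \le (1-\lambda)d^2(p,x)+\lambda\big\{ d^2(z,p)-(1-\lambda)d^2(z,x)+\eta \big\}. \]
Dividing by $1-\lambda$ and using $d(z,x) \le D$, we obtain
\begin{equation}\label{eq:step}
(1+2\tau)d^2(p,y) \le d^2(p,x)+2\tau\big\{ d^2(z,p)-d^2(z,x)+\lambda D^2+\eta \big\}.
\end{equation}

In both theorems below, if the initial point is $p$ itself,
the condition on $k_0$ is to be read as $k_0=0$, and the estimates at $k_0$ are then trivial.

\begin{theorem}[Deterministic approximation]\label{th:det}
Let $p$ minimize $f:=\sum_{i=1}^n d^2(z_i,\cdot)$, let $y_0 \in X$,
and let $y_{kn+i} \in \sJ^{z_i}_\tau(y_{kn+i-1})$ for $k \ge 0$ and $1 \le i \le n$.
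Suppose that $\Omega$ contains $p$, all $z_i$ and all $y_j$.
Then, for every $\ve>0$, some $k_0<d^2(p,y_0)/(2\tau\ve)$ satisfies
\begin{align}
f(y_{k_0n}) &\le f(p)+n\eta+2n^2D^2\tau+\ve, \label{eq:det1}\\
d^2(p,y_{k_0n}) &\le 16D\delta+2\eta+4nD^2\tau+\frac{2\ve}{n}. \label{eq:det2}
\end{align}
\end{theorem}

\begin{proof}
Each step has length at most $\lambda D$, so
\[ d^2(z_i,y_{kn+i-1}) \ge d^2(z_i,y_{kn})-2(i-1)\lambda D^2. \]
Drop the factor $1+2\tau$ in \eqref{eq:step} and sum over one cycle.
Since $\sum_{i=1}^n (2i-1)\lambda \le 2n^2\tau$,
\[ d^2(p,y_{(k+1)n}) \le d^2(p,y_{kn})+2\tau\big\{ f(p)-f(y_{kn})+2n^2D^2\tau+n\eta \big\}. \]
If \eqref{eq:det1} failed for all $k_0<K:=\lceil d^2(p,y_0)/(2\tau\ve) \rceil$,
we would get $d^2(p,y_{Kn})<d^2(p,y_0)-2\tau K\ve \le 0$, which is absurd.
Finally, \eqref{eq:var} for the uniform distribution on $(z_i)$ and its barycenter $p$, with $t=1/2$, gives
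$d^2(p,y) \le 2\{f(y)-f(p)\}/n+16D\delta$ for $y \in \Omega$.
Thus \eqref{eq:det1} implies \eqref{eq:det2}.
\end{proof}

With the same range of $k_0$, the bounds of \cite[Theorem~5.2]{Oh} are
\begin{align*}
f(y_{k_0n}) &\le f(p)+\frac{n\Theta\delta}{2}+2n(n+1)D^2\tau+\ve, \\
d^2(p,y_{k_0n}) &\le (16D+\Theta)\delta+16\delta^2+4(n+1)D^2\tau+\frac{2\ve}{n},
\end{align*}
where $\Theta=(8D+8\delta) \vee [(4+8\tau)D(\tau^{-1} \wedge 2D\delta^{-1})]$.
According to which term attains the minimum,
\begin{equation}\label{eq:Theta}
\Theta\delta \ge 2\eta \qquad\text{or}\qquad \Theta\delta \ge 8D^2.
\end{equation}
In the first case these bounds follow from Theorem~\ref{th:det}.
In the second they hold with $k_0=0$, because $f \le nD^2$ and $d^2(p,\cdot) \le D^2$ on $\Omega$.

\section{A law of large numbers}\label{sc:LLN}

Let $(Z_i)_{i \ge 1}$ be independent $X$-valued random variables with common law $\mu$.
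Starting from a point $S_0 \in X$, choose $S_{k+1} \in \sJ^{Z_{k+1}}_\tau(S_k)$.
As is implicit in \cite{Oh}, the choices are measurable and do not look at future samples,
so that $S_k$ is independent of $Z_{k+1}$.

\begin{theorem}[Law of large numbers]\label{th:LLN}
Let $p \in \cB(\mu,0)$, and suppose that $\Omega$ contains $p$, $\supp\mu$ and all $S_k$.
Then, for every $k \ge 0$,
\begin{equation}\label{eq:LLN1}
\E\big[ d^2(p,S_k) \big] \le \frac{d^2(p,S_0)}{(1+2\tau)^k}+2D^2\tau+\eta.
\end{equation}
Moreover, for every $\ve>0$, the largest integer $k_0<d^2(p,S_0)/(\tau\ve)$ satisfies
\begin{equation}\label{eq:LLN2}
\E\big[ d^2(p,S_{k_0}) \big] \le 2D^2\tau+\eta+\ve.
\end{equation}
\end{theorem}

\begin{proof}
Put $u_k=\E[d^2(p,S_k)]$ and $C=2D^2\tau+\eta$.
Independence and the minimality of $p$ give $\E[d^2(Z_{k+1},p)] \le \E[d^2(Z_{k+1},S_k)]$.
As $\lambda \le 2\tau$, the expectation of \eqref{eq:step} therefore yields
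$(1+2\tau)u_{k+1} \le u_k+2\tau C$, that is,
\[ u_{k+1}-C \le \frac{u_k-C}{1+2\tau}. \]
This proves \eqref{eq:LLN1}.
If $\tau \le 1$, then \eqref{eq:LLN2} follows from
$(1+2\tau)^{k_0} \ge 1+2\tau k_0 \ge \tau(k_0+1) \ge u_0/\ve$.
If $\tau>1$, it holds because $u_{k_0} \le D^2$.
\end{proof}

The assertion of \cite[Theorem~6.1]{Oh} is that
\[ \E\big[ d^2(p,S_{k_0}) \big] \le 8D^2\tau+(\Theta+16D+16\delta)\delta+\ve \]
for some $k_0<d^2(p,S_0)/(\tau\ve)$.
This follows from \eqref{eq:LLN2} in the first case of \eqref{eq:Theta}, and is trivial in the second.

\begin{remark}[A further problem]
For $0<\delta \le D$ and $\tau=\sqrt{\delta/D}$,
\eqref{eq:LLN1} bounds the limiting mean squared error by a multiple of $D^{3/2}\delta^{1/2}$,
the same order as in \cite{Oh}.
By Theorem~\ref{th:W}, the squared distance between two barycenters in $\Omega$ is only $O(D\delta)$.
We do not know whether a suitable choice of step sizes always brings the walk within this smaller error.
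\end{remark}

\end{document}
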